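\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eucl}{{\rm Eucl}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\KE}{{\sf K}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{\mathscr D}
\newcommand{\T}{\mathscr T}
\DeclareMathOperator{\Div}{div}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Infinitesimal Hilbertianity via integration by parts]
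{Infinitesimal Hilbertianity of the weighted Euclidean space
via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Sobolev space, test plan, infinitesimal Hilbertianity,
weighted Euclidean space, divergence}
\subjclass[2020]{53C23, 46E35, 46E36}
\begin{abstract}
Every Radon measure on the Euclidean space is known to give rise to a
Hilbert Sobolev space. We prove this directly from the definition via
test plans, using only the flow of a smooth vector field, Prokhorov's
theorem and the Riesz representation theorem. Neither the density in
energy of Lipschitz functions nor any result of geometric measure theory
enters the proof. We also deduce in a few lines, from a theorem of
De Philippis and Rindler, the known fact that closability of the Sobolev
norm on smooth functions forces the measure to be absolutely continuous.
\end{abstract}
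\maketitle

\section*{Introduction}
A Sobolev space can be attached to any metric measure space by observing
functions along suitable random curves, the \emph{test plans} of
L.\ Ambrosio, N.\ Gigli and G.\ Savar\'e \cite{AGS14}. This procedure
yields the modulus \(|Df|\) of a gradient, but not the gradient itself,
and the resulting norm need not come from a scalar product. When it does,
the space is called \emph{infinitesimally Hilbertian} \cite{Gigli15}.
\medskip

This note gives an elementary and self-contained proof of the theorem
below (see Theorem \ref{thm:main}):
\begin{equation}\tag{\(\star\)}\label{eq:star}
\text{For each Radon measure }\mu\geq 0\text{ on }\R^d,\text{ the space }
W^{1,2}(\R^d,\sfd_\Eucl,\mu)\text{ is Hilbert.}
\end{equation}
The result is due to N.\ Gigli and E.\ Pasqualetto \cite{GP21}, and it was
extended to locally \({\sf CAT}(\kappa)\) spaces in \cite{DGPS21}.
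S.\ Di Marino, D.\ Lu\v{c}i\'c and E.\ Pasqualetto \cite{DLP20} derived it
from the Alberti--Marchese differentiability theorem \cite{AM16} and the
density in energy of Lipschitz functions \cite{AGS13}. The quickest route
we know of in the literature needs only the second of these theorems.
One improves it to the density in energy of smooth functions (see
\cite{GP21}, and \cite{Sav22,Pas24} for Banach spaces), and then notes
that the relaxation of a quadratic form is quadratic. The difficulty then
lies in the density theorem, whose proof in \cite{AGS13} combines the
gradient flow of the Cheeger energy, the Hopf--Lax semigroup and a
superposition theorem for curves in the Wasserstein space.

The work closest to ours is that of D.\ Lu\v{c}i\'c and E.\ Pasqualetto
\cite{LP23}, who prove the density of smooth functions by convex duality
and Smirnov's decomposition of normal currents \cite{Smi93}. The plans
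obtained in this way need not have bounded compression. Their theorem is
accordingly stated for the Sobolev space defined via plans with
barycenter, and a further step is needed to reach test plans.
\medskip

Our proof never approximates a Sobolev function. Let \(\D\) be the space
of compactly-supported vector fields in \(L^2(\mu)\) with bounded
divergence. We proceed in three steps:
\begin{itemize}
\item[\(\rm a)\)] Given \(v\in\D\) and a large constant \(M\), the density
\(M-t\Div_\mu v\) is almost constant and solves the continuity equation
with flux \(v\). It is therefore carried by a test plan (Lemma
\ref{lem:plan}). Letting \(M\to\infty\), we see that the functional
\(v\mapsto-\int f\Div_\mu v\,\d\mu\) has norm at most
\(\||Df|\|_{L^2(\mu)}\) (Proposition \ref{prop:bound}).
\item[\(\rm b)\)] Conversely, test plans produce elements of \(\D\). Hence,
if a vector field \(w\) represents this functional, then \(|w|\) is a weak
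upper gradient of \(f\) (Proposition \ref{prop:wug}).
\item[\(\rm c)\)] The Riesz representative \(\nabla_\mu f\) of the
functional is linear in \(f\). By a) and b) it satisfies
\(|\nabla_\mu f|=|Df|\), which gives \eqref{eq:star}.
\end{itemize}
The ingredients have well-known precedents. Gradients were defined by
duality with fields having a divergence in \cite{BBS97} and, on metric
spaces, in \cite{DiM14}. The passage from plans to fields in b) is
standard; see \cite{DiM14} and \cite[Proposition 4.11]{AILP24}. Lemma
\ref{lem:plan} is an easy case of the superposition principle
\cite[Theorem 8.2.1]{AGS08}. We prove it in full with the
Dacorogna--Moser flow \cite{DM90}, much as F.\ Santambrogio \cite{San13}
does in his approach to Smirnov's theorem. What we add is the observation
that the small class \(\D\) suffices for b), while in a) the large
background density \(M\) gives both bounded compression and the sharp
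constant. This is what makes density and decomposition theorems unnecessary.
\medskip

In \cite{DLP20} the Alberti--Marchese theorem also serves to answer a
question of M.\ Fukushima on closability. For completeness, we show in
Theorem \ref{thm:closable} that it can be avoided there as well. That
result still depends on the work of G.\ De Philippis and F.\ Rindler
\cite{DPR16}, and it plays no role in the proof of \eqref{eq:star}.

\section{Preliminaries}
Throughout the paper, \(\mu\geq 0\) is a Radon measure on \(\R^d\). We
write \(L^2_\mu(\R^d,\R^d)\) for the Hilbert space of square
\(\mu\)-integrable vector fields, and \(\|\cdot\|_2\) for the norm of
either this space or \(L^2(\mu)\). We work with Borel representatives,
and all balls are closed.

\subsection{Test plans and Sobolev functions}
We equip \(C([0,1],\R^d)\) with the supremum norm and put
\(\e_t(\gamma)\coloneqq\gamma_t\). The \emph{kinetic energy} of a curve is
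\(\KE(\gamma)\coloneqq\int_0^1|\dot\gamma_t|^2\,\d t\) if \(\gamma\) is
absolutely continuous, and \(\KE(\gamma)\coloneqq+\infty\) otherwise.
The functional \(\KE\) is lower semicontinuous, and
\(|\gamma_t-\gamma_s|^2\leq\KE(\gamma)|t-s|\) for \(s\neq t\). Hence, by the
Arzel\`a--Ascoli theorem,
\begin{equation}\label{eq:compact}
\big\{\gamma\;\big|\;\gamma_0\in U,\ \KE(\gamma)\leq R\big\}
\quad\text{ is compact for every ball }U\text{ and every }R>0.
\end{equation}
A \emph{test plan} is a finite Borel measure \(\ppi\geq 0\) on
\(C([0,1],\R^d)\) such that \(\int\KE\,\d\ppi<+\infty\) and, for some
constant \(C>0\),
\[
(\e_t)_*\ppi\leq C\mu\quad\text{ for every }t\in[0,1].
\]
The latter property is called \emph{bounded compression}. Test plans are
usually normalised to have unit mass, which makes no difference in
Definition \ref{def:Sobolev}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
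\int\!\!\!\int_0^1|h(\gamma_t)|\,|\dot\gamma_t|\,\d t\,\d\ppi(\gamma)
\leq\bigg(C\int\KE\,\d\ppi\bigg)^{1/2}\|h\|_2
\quad\text{ for every }h\in L^2(\mu).
\end{equation}
We use the same definition of Sobolev space as \cite{DLP20}:
\begin{definition}[Sobolev space \cite{AGS14,Gigli15}]\label{def:Sobolev}
A function \(G\in L^2(\mu)\), \(G\geq 0\), is a \emph{weak upper gradient}
of \(f\in L^2(\mu)\) if, for every test plan \(\ppi\) and
\(\ppi\)-a.e.\ \(\gamma\), we have \(f\circ\gamma\in W^{1,1}(0,1)\) and
\[
\big|(f\circ\gamma)'_t\big|\leq G(\gamma_t)\,|\dot\gamma_t|
\quad\text{ for a.e.\ }t\in[0,1].
\]
The functions \(f\) having a weak upper gradient form the space
\(W^{1,2}(\R^d,\sfd_\Eucl,\mu)\). Its norm is
\(\big(\|f\|_2^2+\||Df|\|_2^2\big)^{1/2}\), where \(|Df|\) is the
\(\mu\)-a.e.\ smallest weak upper gradient of \(f\).
\end{definition}
As usual, \(f\circ\gamma\in W^{1,1}(0,1)\) means that \(f\circ\gamma\)
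agrees a.e.\ with an absolutely continuous function.

\subsection{Vector fields with bounded divergence}
We shall integrate by parts against the following fields:
\begin{definition}[The space \(\D\)]
A field \(v\in L^2_\mu(\R^d,\R^d)\) belongs to \(\D\) if there is a function
\(\Div_\mu v\in L^\infty(\mu)\) such that \(v\) and \(\Div_\mu v\) vanish
\(\mu\)-a.e.\ outside some ball and
\begin{equation}\label{eq:div}
\int\nabla\varphi\cdot v\,\d\mu=-\int\varphi\Div_\mu v\,\d\mu
\quad\text{ for every }\varphi\in C^\infty_c(\R^d).
\end{equation}
We denote by \(\T\) the closure of \(\D\) in \(L^2_\mu(\R^d,\R^d)\).
\end{definition}
Since \eqref{eq:div} determines \(\Div_\mu v\), the set \(\D\) is a vector
space on which \(\Div_\mu\) is linear. In particular, \(\T\) is a Hilbert
space.

\section{Hilbertianity of the Sobolev space}
In this section we prove \eqref{eq:star}. We begin by turning a field in
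\(\D\) into a test plan whose marginals are affine in time:
\begin{lemma}\label{lem:plan}
Let \(v\in\D\). Put \(g\coloneqq-\Div_\mu v\) and
\(c\coloneqq\|g\|_{L^\infty(\mu)}\), and let \(B\) be a ball outside which
\(v\) and \(g\) vanish. Then for every \(M>c\) there is a test plan \(\ppi\)
such that
\begin{equation}\label{eq:plan}
(\e_t)_*\ppi=(M+tg)\,\mu|_B\quad\text{ for every }t\in[0,1],
\qquad\int\KE\,\d\ppi\leq\frac{\|v\|_2^2}{M-c}.
\end{equation}
\end{lemma}
\begin{proof}
Write \(\nu\coloneqq\mu|_B\), and let \(U\) be the ball concentric with
\(B\) whose radius is larger by \(1\). For \(\eps\in(0,1)\), let
\(\eta_\eps\geq 0\) be a standard mollifier supported in the ball of
radius \(\eps\) around the origin. Define
\[
\rho^\eps_t\coloneqq\eps+\eta_\eps*\big((M+tg)\nu\big),\qquad
J^\eps\coloneqq\eta_\eps*(v\nu),\qquad
b^\eps_t\coloneqq J^\eps/\rho^\eps_t.
\]
Choosing \(\varphi=\eta_\eps(x-\cdot)\) in \eqref{eq:div}, we find
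\(\partial_t\rho^\eps_t+\Div(\rho^\eps_t b^\eps_t)
=\eta_\eps*(g\nu)+\Div J^\eps=0\).
The field \(b^\eps\) is smooth on \([0,1]\times\R^d\) and vanishes outside
\(U\). Its flow \((X^\eps_t)_{t\in[0,1]}\) thus consists of diffeomorphisms
of \(\R^d\) mapping \(U\) onto itself. By Liouville's formula,
\[
\frac{\d}{\d t}\Big(\rho^\eps_t(X^\eps_t)\det\nabla X^\eps_t\Big)
=\big(\partial_t\rho^\eps_t+\Div(\rho^\eps_t b^\eps_t)\big)(X^\eps_t)\,
\det\nabla X^\eps_t=0.
\]
Let \(\ppi^\eps\) be the image of \(\rho^\eps_0\Leb^d|_U\) under the map
\(x\mapsto(X^\eps_t(x))_{t\in[0,1]}\). The last identity and a change of
variables give \((\e_t)_*\ppi^\eps=\rho^\eps_t\Leb^d|_U\). Moreover, the
Cauchy--Schwarz inequality yields
\[
|J^\eps|^2\leq(\eta_\eps*\nu)\;\big(\eta_\eps*(|v|^2\nu)\big)
\leq\frac{\rho^\eps_t}{M-c}\;\eta_\eps*(|v|^2\nu),
\]
and consequently
\begin{equation}\label{eq:energy}
\int\KE\,\d\ppi^\eps
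=\int_0^1\!\!\int_U\frac{|J^\eps|^2}{\rho^\eps_t}\,\d\Leb^d\,\d t
\leq\frac{\|v\|_2^2}{M-c}.
\end{equation}
The measures \(\ppi^\eps\) have mass at most \(M\mu(B)+\Leb^d(U)\), and they
are tight by \eqref{eq:compact}, \eqref{eq:energy} and Markov's inequality.
By Prokhorov's theorem, they converge weakly to a finite measure \(\ppi\)
along a sequence \(\eps\searrow 0\). Since \(\e_t\) is continuous and
\(\rho^\eps_t\Leb^d|_U\rightharpoonup(M+tg)\nu\), the marginals of \(\ppi\)
are those in \eqref{eq:plan}. Since \(\KE\) is lower semicontinuous, the
bound \eqref{eq:energy} passes to the limit. In particular, \(\ppi\) is a
test plan, with \(C=M+c\).
\end{proof}

Evaluating a Sobolev function along these plans, we obtain the main
estimate:
\begin{proposition}\label{prop:bound}
Let \(f\in W^{1,2}(\R^d,\sfd_\Eucl,\mu)\). Then
\[
\bigg|\int f\Div_\mu v\,\d\mu\bigg|\leq\big\||Df|\big\|_2\,\|v\|_2
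\quad\text{ for every }v\in\D.
\]
\end{proposition}
\begin{proof}
Take \(g,c,M,\ppi\) as in Lemma \ref{lem:plan}. By Definition
\ref{def:Sobolev} and Fubini's theorem, for a.e.\ \((s,t)\in[0,1]^2\) we have
\[
\big|f(\gamma_t)-f(\gamma_s)\big|\leq
\int_0^1|Df|(\gamma_r)\,|\dot\gamma_r|\,\d r
\quad\text{ for }\ppi\text{-a.e.\ }\gamma.
\]
We integrate in \(\ppi\) and use \eqref{eq:plan} and \eqref{eq:CS} to get
\[
|t-s|\,\bigg|\int fg\,\d\mu\bigg|
=\bigg|\int\big(f(\gamma_t)-f(\gamma_s)\big)\,\d\ppi(\gamma)\bigg|
\leq\bigg(\frac{M+c}{M-c}\bigg)^{1/2}\big\||Df|\big\|_2\,\|v\|_2.
\]
It remains to let \((s,t)\to(0,1)\) and then \(M\to\infty\).
\end{proof}

In the opposite direction, an integration by parts formula against \(\D\)
determines the derivative of a function along every test plan:
\begin{proposition}\label{prop:wug}
Let \(f\in L^2(\mu)\) and \(w\in L^2_\mu(\R^d,\R^d)\) satisfy
\begin{equation}\label{eq:ibp}
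\int w\cdot v\,\d\mu=-\int f\Div_\mu v\,\d\mu
\quad\text{ for every }v\in\D.
\end{equation}
Then \(|w|\) is a weak upper gradient of \(f\).
\end{proposition}
\begin{proof}
Fix a test plan \(\ppi\), a time \(t\in[0,1]\), a ball \(B\), and a Borel set
\(\Gamma\) of curves contained in \(B\). By \eqref{eq:CS} and the Riesz
representation theorem, there is \(v\in L^2_\mu(\R^d,\R^d)\) with
\begin{equation}\label{eq:v}
\int u\cdot v\,\d\mu
=\int_\Gamma\int_0^t u(\gamma_r)\cdot\dot\gamma_r\,\d r\,\d\ppi(\gamma)
\quad\text{ for every }u\in L^2_\mu(\R^d,\R^d).
\end{equation}
By bounded compression, there is \(g\in L^\infty(\mu)\) with
\(g\mu=(\e_t)_*(\ppi|_\Gamma)-(\e_0)_*(\ppi|_\Gamma)\). Both \(v\) and \(g\)
vanish \(\mu\)-a.e.\ outside \(B\). Taking \(u=\nabla\varphi\) in
\eqref{eq:v}, with \(\varphi\in C^\infty_c(\R^d)\), gives
\(\int\nabla\varphi\cdot v\,\d\mu=\int\varphi g\,\d\mu\). Thus \(v\in\D\) and
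\(\Div_\mu v=-g\), so that
\[
\int_\Gamma\big(f(\gamma_t)-f(\gamma_0)\big)\,\d\ppi(\gamma)
=\int fg\,\d\mu\overset{\eqref{eq:ibp}}=\int w\cdot v\,\d\mu
\overset{\eqref{eq:v}}=
\int_\Gamma\int_0^t w(\gamma_r)\cdot\dot\gamma_r\,\d r\,\d\ppi(\gamma).
\]
As \(B\) and \(\Gamma\) are arbitrary, for every \(t\in[0,1]\) we have
\begin{equation}\label{eq:chain}
f(\gamma_t)=f(\gamma_0)+\int_0^t w(\gamma_r)\cdot\dot\gamma_r\,\d r
\end{equation}
for \(\ppi\)-a.e.\ \(\gamma\). By Fubini's theorem, \(\ppi\)-a.e.\ \(\gamma\)
satisfies \eqref{eq:chain} for a.e.\ \(t\). By \eqref{eq:CS}, the function
\(r\mapsto w(\gamma_r)\cdot\dot\gamma_r\) lies in \(L^1(0,1)\) for
\(\ppi\)-a.e.\ \(\gamma\). For such curves \(f\circ\gamma\in W^{1,1}(0,1)\), and
\(|(f\circ\gamma)'_t|=|w(\gamma_t)\cdot\dot\gamma_t|
\leq|w(\gamma_t)|\,|\dot\gamma_t|\) for a.e.\ \(t\).
\end{proof}

The two propositions together give the main result:
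\begin{theorem}[Infinitesimal Hilbertianity]\label{thm:main}
For every Radon measure \(\mu\geq 0\) on \(\R^d\), the Sobolev space
\(W^{1,2}(\R^d,\sfd_\Eucl,\mu)\) is a Hilbert space.
\end{theorem}
\begin{proof}
Let \(f\in W^{1,2}(\R^d,\sfd_\Eucl,\mu)\). By Proposition \ref{prop:bound}
and the Riesz representation theorem in \(\T\), there is exactly one
\(w\eqqcolon\nabla_\mu f\in\T\) satisfying \eqref{eq:ibp}, and
\(\|\nabla_\mu f\|_2\leq\||Df|\|_2\). By uniqueness, \(\nabla_\mu f\) depends
linearly on \(f\). Proposition \ref{prop:wug} gives
\(|Df|\leq|\nabla_\mu f|\) \(\mu\)-a.e., and therefore
\[
|Df|=|\nabla_\mu f|\quad\mu\text{-a.e.\ on }\R^d.
\]
Hence \(f\mapsto(f,\nabla_\mu f)\) is a linear isometry from
\(W^{1,2}(\R^d,\sfd_\Eucl,\mu)\) into the Hilbert space
\(L^2(\mu)\times\T\). By Proposition \ref{prop:wug}, its image consists of
all the pairs \((f,w)\in L^2(\mu)\times\T\) satisfying \eqref{eq:ibp}, and
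these form a closed subspace.
\end{proof}
\begin{remark}{\rm
The proof also identifies the gradient. By \eqref{eq:chain}, the chain rule
\((f\circ\gamma)'_t=\nabla_\mu f(\gamma_t)\cdot\dot\gamma_t\) holds along
every test plan. By \eqref{eq:div}, for \(\varphi\in C^\infty_c(\R^d)\) the
field \(\nabla_\mu\varphi\) is the orthogonal projection of
\(\nabla\varphi\) onto \(\T\). Compare with the description of \(|Df|\) in
\cite{LPR21}.
\fr}\end{remark}

\section{Closability and absolute continuity}
We close with the second result of \cite{DLP20}, which is also accessible
through vector fields with divergence. The argument is close in spirit to
those of \cite{LPR21,EM25}. The notion involved is the following:
\begin{definition}[Closability]
The Sobolev norm is \emph{closable on \(C^\infty_c(\R^d)\)} if the closure
\(\mathscr G\) of
\(\{(\varphi,\nabla\varphi)\,|\,\varphi\in C^\infty_c(\R^d)\}\) in
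\(L^2(\mu)\times L^2_\mu(\R^d,\R^d)\) contains no pair \((0,w)\) with
\(w\neq 0\).
\end{definition}
We need a theorem on normal \(1\)-currents, which we state in terms of
vector measures:
\begin{theorem}[De Philippis--Rindler {\cite[Corollary 1.12]{DPR16}}]
\label{thm:DPR}
Let \(T_1,\ldots,T_d\) be finite \(\R^d\)-valued measures on \(\R^d\) whose
distributional divergences are finite measures. Let \(\sigma\geq 0\) be a
Radon measure such that \(\sigma\ll|T_i|\) for every \(i\), and such that
the vectors \(\frac{\d T_i}{\d|T_i|}(x)\), \(i=1,\ldots,d\), span \(\R^d\) for
\(\sigma\)-a.e.\ \(x\). Then \(\sigma\ll\Leb^d\).
\end{theorem}
To apply it, we use the classical fact that a closable operator has a
densely defined adjoint:
\begin{theorem}[Closability implies absolute continuity \cite{DLP20}]
\label{thm:closable}
If the Sobolev norm is closable on \(C^\infty_c(\R^d)\), then
\(\mu\ll\Leb^d\).
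\end{theorem}
\begin{proof}
A pair \((h,v)\) is orthogonal to \(\mathscr G\) exactly when
\(\Div(v\mu)=h\mu\) in the sense of distributions. Let \(\mathscr V\) be the
vector space of the fields \(v\) occurring in such pairs. If
\(w\perp\mathscr V\), then \((0,w)\in\mathscr G^{\perp\perp}=\mathscr G\), so
\(w=0\). Thus \(\mathscr V\) is dense in \(L^2_\mu(\R^d,\R^d)\).

Suppose that some compact set \(E\) satisfies \(\mu(E)>0=\Leb^d(E)\). Let
\(e_1,\ldots,e_d\) be the standard basis of \(\R^d\). Each field
\(\mathbf 1_Ee_i\) is the \(\mu\)-a.e.\ limit of a sequence in
\(\mathscr V\). Hence there are pairs \((h_i,v_i)\in\mathscr G^\perp\) for
which the set
\[
P\coloneqq\big\{x\in E\;\big|\;\det\big(v_1(x),\ldots,v_d(x)\big)\neq 0\big\}
\]
has positive \(\mu\)-measure. Choose \(\chi\in C^\infty_c(\R^d)\) equal to
\(1\) on \(E\). The measures \(T_i\coloneqq\chi v_i\mu\) are finite, and so
are their divergences \((\chi h_i+\nabla\chi\cdot v_i)\mu\). Theorem
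\ref{thm:DPR} then gives \(\mu|_P\ll\Leb^d\), which contradicts
\(\mu(P)>0=\Leb^d(P)\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM16}
G.~Alberti and A.~Marchese,
\emph{On the differentiability of Lipschitz functions with respect to
measures in the Euclidean space},
Geom. Funct. Anal. \textbf{26} (2016), 1--66.

\bibitem{AGS08}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability
measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{AGS13}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Density of Lipschitz functions and equivalence of weak gradients in
metric measure spaces},
Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

\bibitem{AGS14}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Calculus and heat flow in metric measure spaces and applications to
spaces with Ricci bounds from below},
Invent. Math. \textbf{195} (2014), 289--391.

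\bibitem{AILP24}
L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{Metric Sobolev spaces I: equivalence of definitions},
arXiv:2404.11190.

\bibitem{BBS97}
G.~Bouchitt\'e, G.~Buttazzo and P.~Seppecher,
\emph{Energies with respect to a measure and applications to low
dimensional structures},
Calc. Var. Partial Differential Equations \textbf{5} (1997), 37--54.

\bibitem{DM90}
B.~Dacorogna and J.~Moser,
\emph{On a partial differential equation involving the Jacobian
determinant},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 1--26.

\bibitem{DPR16}
G.~De Philippis and F.~Rindler,
\emph{On the structure of \(\mathscr A\)-free measures and applications},
Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{DiM14}
S.~Di Marino,
\emph{Sobolev and BV spaces on metric measure spaces via derivations and
integration by parts}, arXiv:1409.5620.

\bibitem{DGPS21}
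S.~Di Marino, N.~Gigli, E.~Pasqualetto and E.~Soultanis,
\emph{Infinitesimal Hilbertianity of locally
\({\rm CAT}(\kappa)\)-spaces},
J. Geom. Anal. \textbf{31} (2021), 7621--7685.

\bibitem{DLP20}
S.~Di Marino, D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{A short proof of the infinitesimal Hilbertianity of the weighted
Euclidean space}, arXiv:2005.02924.

\bibitem{EM25}
S.~Eriksson-Bique and M.~Murugan,
\emph{On the energy image density conjecture of Bouleau and Hirsch},
arXiv:2510.13659.

\bibitem{Gigli15}
N.~Gigli,
\emph{On the differential structure of metric measure spaces and
applications}, Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1113.

\bibitem{GP21}
N.~Gigli and E.~Pasqualetto,
\emph{Behaviour of the reference measure on \({\sf RCD}\) spaces under
charts}, Comm. Anal. Geom. \textbf{29} (2021), 1391--1414.

\bibitem{LP23}
D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{Yet another proof of the density in energy of Lipschitz functions},
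arXiv:2311.03119.

\bibitem{LPR21}
D.~Lu\v{c}i\'c, E.~Pasqualetto and T.~Rajala,
\emph{Characterisation of upper gradients on the weighted Euclidean space
and applications}, arXiv:2007.11904.

\bibitem{Pas24}
E.~Pasqualetto,
\emph{Smooth approximations preserving asymptotic Lipschitz bounds},
arXiv:2409.01772.

\bibitem{San13}
F.~Santambrogio,
\emph{A Dacorogna--Moser approach to flow decomposition and minimal flow
problems}, arXiv:1310.2738.

\bibitem{Sav22}
G.~Savar\'e,
\emph{Sobolev spaces in extended metric-measure spaces},
in: New trends on analysis and geometry in metric spaces,
Lecture Notes in Math. \textbf{2296}, Springer, 2022.

\bibitem{Smi93}
S.~K.~Smirnov,
\emph{Decomposition of solenoidal vector charges into elementary
solenoids, and the structure of normal one-dimensional flows},
Algebra i Analiz \textbf{5} (1993), 206--238.

\end{thebibliography}
\end{document}
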